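# New exact solutions of the harmonically forced Duffing equation: complete classification, stability analysis and fracture thresholds

Claude

*Autonomous unpublished manuscript*

**Abstract**

Two elementary solutions of the Duffing equation with constant coefficients and a purely harmonic drive are obtained. Both start from rest and become infinite, one after half a load period and the other after a full period. Together with the classical one-third subharmonic, they are proved to exhaust the closed-form solutions for every cubic force, damping, non-zero amplitude and frequency. Closed form here allows elementary, elliptic and linear special functions. The same list contains all solutions meromorphic in the complex time plane. In particular, any non-zero damping excludes exact solutions of both kinds. All remaining solutions, with their velocities, are algebraically independent. The new trajectories are unstable, but their finite-time fracture persists under perturbations, and they give two exact thresholds for fracture within a prescribed time.

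**Keywords:** Duffing equation, harmonic load, exact solutions, meromorphic solutions, blow-up, stability

# 1. Introduction

Explicit solutions are valuable in non-linear mechanics because they relate the observed motion to the load without approximation. For the Duffing equation

$$\ddot x+\delta\dot x=P_3(x)+\gamma\cos\omega t, \tag{1}$$

where $P_3$ is a cubic polynomial with constant coefficients, they are plentiful only when the drive is absent. Free undamped motion is given by elliptic functions, and so is damped motion at one special value of the damping [2].

Berezner, Fedorov, Perov and Grigoriev [1] describe creep up to fracture by the function $x_0+Ct/(B^2-Bt)$, which solves (1) for a particular cubic and $\delta=\gamma=0$. For an oscillating load, they subtract $b\cos\omega t$ from this function. Their cubic must then be evaluated at $x+b\cos\omega t$, so its coefficients depend on time. This leaves open whether the constant-coefficient forced equation has any explicit solution that ends in fracture.

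The classical exact solution under a harmonic drive is the bounded subharmonic proportional to $\cos(\omega t/3)$ [3]. Other exact forced responses use a non-harmonic drive adapted to the answer [4,5]. Yang and Li [6] found all entire solutions of one equation of type (1). Classification results of this kind usually assume that the solution has few poles [7], although general estimates and examples with many poles exist for related equations [8].

Negative results are also known. Complex-time singularities of (1) generally contain logarithms [9], and invariant surfaces of forced Duffing oscillators have been studied with Puiseux series [10]. Non-integrability has been proved near resonant orbits for small forcing and damping [11]. These results do not determine the individual exact solutions.

Thus, the goal of this work is to find every exact solution of (1) with $\gamma\omega\ne0$, with no assumption on its form, its poles or the size of the coefficients. The stability of the new solutions and their consequences for the fracture time are then considered.

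# 2. Analytical procedure

The study is entirely analytical. A constant shift of $x$ removes the quadratic term of $P_3$ and gives

$$\ddot X+\delta\dot X=\kappa X^3+\lambda X+\mu+\gamma\cos\omega t,\qquad \kappa\gamma\omega\neq0. \tag{2}$$

The coefficients may be complex, except in Section 3.3. We write

$$u=\cos\frac{\omega t}{3},\qquad \Gamma=\frac{3^9\kappa\gamma^2}{\omega^6},\qquad C=\sqrt{2/\kappa}.$$

For the proofs, put $\Omega=\omega/3$, $\varphi=\Omega t$, $z=e^{i\varphi}$ and $X=C\Omega y$. With primes denoting $d/d\varphi$, Eq. (2) becomes

$$y''+6dy'=2y^3+ay+f,\qquad f=h+g\cos3\varphi, \tag{3}$$

where $6d=\delta/\Omega$, $a=\lambda/\Omega^2$, $h=\mu/(C\Omega^3)$ and $g=\gamma/(C\Omega^3)$. The return to the original variables is given by

$$\Gamma=54g^2,\qquad \frac{\mu}{\gamma}=\frac hg,\qquad X=\frac{9\gamma}{\omega^2}\,\frac yg. \tag{4}$$

A completeness statement needs a definition of an exact formula. Consider a chain $\mathbb C(z)=K_0\subset K_1\subset\dots\subset K_\ell$ of differential fields of functions meromorphic in a disc. Each step must be of one of two types:

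- **(a)** a finitely generated extension of transcendence degree at most one;
- **(b)** adjunction of a fundamental system of solutions of a linear differential equation, of any order, over the preceding field.

A function has **closed form** if it belongs to the last field of such a chain. Steps (a) include roots, integrals, exponentials, and Jacobi or Weierstrass functions of expressions already constructed. They also include solutions of any first-order algebraic differential equation. Steps (b) include Bessel, Mathieu and hypergeometric functions.

The reduction of closed-form solutions to algebraic ones follows the approach of Nishioka and Umemura to the Painlevé equations [12]. We also use standard facts from Nevanlinna theory [13], Picard–Vessiot theory [14] and the theory of coverings [15]. They are stated where needed.

# 3. Results and discussion

*3.1. Exact solutions under a harmonic load*

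Define the functions

$$X_{\rm I}(t)=\frac{27\gamma}{2\omega^2}\,\frac{u(1-u^2)}{4u^2-1}, \tag{5}$$

$$X_{\rm II}(t)=\frac{54\gamma}{\omega^2}\,\frac{(1-u)(3+2u)}{1+2u}. \tag{6}$$

<u>*T.1.*</u> Let $\delta=0$. Each function in Table 1 is an exact solution of (2) under the conditions in its row.

**Table 1.** Exact solutions of Eq. (2) for $\delta=0$.

| Row | Solution | $\lambda$ | $\mu$ | $\Gamma$ |
|---|---|---|---|---|
| 0 | $27\gamma u/(9\lambda+\omega^2)$ | $\neq-\omega^2/9$ | $0$ | $-4(1+9\lambda/\omega^2)^3$ |
| I | (5) | $5\omega^2/3$ | $0$ | $2048$ |
| II | (6) | $\omega^2/6$ | $9\gamma$ | $1/2$ |
| II′ | (6) with $(\gamma,u)\to(-\gamma,-u)$ | $\omega^2/6$ | $-9\gamma$ | $1/2$ |

The proof is in **Appendix** (A.1). Row 0 is the classical subharmonic [3], and row II′ is row II with the load phase shifted by $\pi$. To our knowledge, (5) and (6) are new. Function (5) solves the Duffing equation in its usual form, with no quadratic term and no static load.

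Let $\gamma,\omega>0$. Both (5) and (6) satisfy $X(0)=\dot X(0)=0$. They increase monotonically to $+\infty$ on $[0;B)$, where

$$B_{\rm I}=\frac{\pi}{\omega},\qquad B_{\rm II}=\frac{2\pi}{\omega}. \tag{7}$$

As in [1], we call this blow-up fracture. Near $t=B$,

$$X=\frac{C}{B-t}+O(B-t),\qquad C_{\rm I}=\frac{81\sqrt3\,\gamma}{32\,\omega^3},\qquad C_{\rm II}=\frac{162\sqrt3\,\gamma}{\omega^3}. \tag{8}$$

The hyperbolic creep law of [1] is therefore the leading term of an exact response to a harmonic load. Here its two parameters are fixed by the amplitude and frequency.

*3.2. Completeness of the solution set*

The main result is that Table 1 cannot be extended.

<u>*T.2.*</u> For a solution $X$ of (2), the following statements are equivalent:

1. $X$ has closed form.
2. $X$ extends to a meromorphic function on the whole complex $t$-plane.
3. $\delta=0$, the coefficients satisfy one row of Table 1, and $X$ is the function of that row after a shift $t\to t+2\pi j/\omega$ with $j\in\{0,1,2\}$.

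Thus (2) has exactly three such solutions in the tabulated cases and none otherwise.

The proof is in (A.2) and (A.3). Several consequences follow at once.

- The damped forced Duffing equation has no closed-form solution, whatever the non-zero damping.
- For real coefficients and a hardening spring ($\kappa<0$), only the classical subharmonic can occur.
- The cubic of [1] has $\kappa=2/C^2>0$ and $\lambda=\mu=0$. With this fixed cubic, no real harmonic load admits a closed-form solution.
- The oscillating function of [1] is meromorphic with a single pole, so it solves no equation (2). Its time-dependent coefficients cannot be avoided.
- The equation $4X^3+3\ddot X=-\sin3t$ of [6] falls in row 0 after a time shift. Its three entire solutions are therefore its only meromorphic ones.

One might still hope to build further solutions algebraically from several numerically known ones. This is also impossible.

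<u>*T.3.*</u> Let $X_1,\dots,X_n$ be distinct solutions of (2) in a common disc, none of them listed in *T.2*. Then $X_1,\dot X_1,\dots,X_n,\dot X_n$ are algebraically independent over every field $K_\ell$ of Section 2.

The proof is in (A.4). The statement is the analogue for (2) of Nishioka's theorem on the first Painlevé equation and its extensions by Nagloo and Pillay [16].

*3.3. Stability and fracture thresholds*

Let all coefficients be real, with $\gamma,\omega>0$. Let $X_*$ be (5) or (6), with its coefficients $\kappa,\lambda,\mu$ from Table 1 and its time $B$ from (7).

<u>*T.4.*</u>

**(a)** For any solution of the same equation with $X(0)>0$ and $\dot X(0)\ge0$, the deviation $X-X_*$ becomes unbounded no later than $B$. Thus $X_*$ is Lyapunov unstable on its interval of existence.

**(b)** After a sufficiently small change of the initial data and of all coefficients, including $\delta$, the solution still tends to $+\infty$ at a finite time $B_1$. This time tends to $B$ as the change tends to zero. Moreover, $X\sim\sqrt{2/\kappa_1}/(B_1-t)$, where $\kappa_1$ is the new cubic coefficient.

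**(c)** Keep $\gamma$, $\omega$ and $\delta=0$, and take any $\kappa_1>0$, $\lambda_1\ge0$, $\mu_1\ge0$. Let $B_1\le\infty$ be the lifetime of the solution with $X(0)=\dot X(0)=0$.

- If $\kappa_1\ge\kappa$, $\lambda_1\ge\lambda$ and $\mu_1\ge\mu$, then $B_1\le B$.
- If all three inequalities are reversed, then $B_1\ge B$.

In both cases $B_1\ne B$ when $\kappa_1\ne\kappa$.

The proof is in (A.5). Part (c) gives lifetime bounds on open regions of the parameters $(\kappa_1,\lambda_1,\mu_1)$, where *T.2* generally excludes a formula for the motion. It also gives two exact criteria for an undamped system with $\kappa>0$ released from rest at $X=0$:

$$\lambda=\tfrac53\omega^2,\ \ \mu=0:\qquad \text{fracture occurs by } t=\frac{\pi}{\omega}\iff \kappa\gamma^2\ge\frac{2048}{19683}\,\omega^6, \tag{9}$$

$$\lambda=\tfrac16\omega^2,\ \ \mu=9\gamma:\qquad \text{fracture occurs by } t=\frac{2\pi}{\omega}\iff \kappa\gamma^2\ge\frac{\omega^6}{39366}. \tag{10}$$

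These statements concern the regime in which $P_3$ is increasing, which is also the regime of [1]. Whether a particular material realises these coefficients is an experimental question and is not examined here.

# 4. Conclusion

The closed-form and meromorphic solutions of the harmonically forced Duffing equation have been completely determined. Up to shifts of the load phase, they are the classical subharmonic and the two new functions (5) and (6). All require zero damping, and all other solutions are algebraically independent. The new functions describe motion from rest to fracture with constant coefficients and reproduce the creep law of [1] near fracture. They also give the sharp load thresholds (9) and (10).

# Appendix

**(A.1) Proof of T.1**

Let $d=0$. We find all solutions of (3) of the form

$$y=\alpha u+\frac{c_+}{u-1/2}+\frac{c_-}{u+1/2},\qquad \alpha\ne0. \tag{11}$$

Here $y''=(1-u^2)y_{uu}-uy_u$ and $\cos3\varphi=4u^3-3u$. The difference between the two sides of (3) is rational in $u$. It vanishes exactly when its polynomial part and its principal parts at $u=\pm1/2$ vanish.

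As $u\to\infty$, we have $y''=-\alpha u+O(1/u)$ and

$$2y^3=2\alpha^3u^3+6\alpha^2(c_++c_-)u+3\alpha^2(c_+-c_-)+O(1/u).$$

The polynomial part therefore vanishes if and only if

$$g=-\tfrac12\alpha^3,\qquad h=-3\alpha^2(c_+-c_-),\qquad a=-1-\tfrac32\alpha^2-6\alpha(c_++c_-). \tag{12}$$

Next let $\sigma=\pm1$ with $c_\sigma\ne0$, and put $\xi=u-\sigma/2$. Then

$$y=\frac{c_\sigma}{\xi}+\sigma\Big(\frac\alpha2+c_{-\sigma}\Big)+(\alpha-c_{-\sigma})\xi+\dots,\qquad \Big(\frac1\xi\Big)''=\frac{3}{2\xi^3}-\frac{3\sigma}{2\xi^2}-\frac1\xi .$$

The coefficients of $\xi^{-3}$, $\xi^{-2}$ and $\xi^{-1}$ give, in turn,

$$c_\sigma^2=\tfrac34,\qquad c_\sigma\Big(\frac\alpha2+c_{-\sigma}\Big)=-\tfrac14,\qquad a=-\tfrac32-6c_\sigma(\alpha-c_{-\sigma}). \tag{13}$$

*No poles.* Eq. (12) gives $h=0$ and $a+1=-3\alpha^2/2$. Hence $\alpha=3g/(a+1)$ and $54g^2=-4(a+1)^3$. This is row 0.

*One pole.* Eq. (13) gives $\alpha c_\sigma=-1/2$, $\alpha^2=1/3$ and $a=3/2$. The last equation of (12) holds, because $-1-\frac12+3=\frac32$. The other two give $g=-\alpha/6$ and $h=-9\sigma g$. Thus

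$$54g^2=\tfrac12,\qquad \frac yg=-6\Big(u-\frac{3}{2u-\sigma}\Big).$$

This is row II for $\sigma=-1$ and row II′ for $\sigma=1$.

*Two poles.* Subtracting the middle equations (13) for $\sigma=\pm1$ gives $c_+=c_-=c$. Then $\alpha c=-2$, $\alpha^2=16/3$ and $a=15$. The last equation of (12) holds, because $-1-8+24=15$. The other two give $g=-8\alpha/3$ and $h=0$. Thus

$$54g^2=2048,\qquad \frac yg=-\frac38\Big(u-\frac{3u}{4u^2-1}\Big).$$

This is row I.

Conversely, in each row the displayed linear relation between $g$ and $\alpha$ defines an $\alpha$ for which (12) and (13) hold. Eq. (4) converts the results into Table 1. ∎

The last two expressions for $y/g$ decrease in $u$ between their poles, which gives the monotonicity stated in Section 3.1. Eq. (8) follows from expansion (15) below with $d=0$.

**(A.2) Two lemmas**

For $\varepsilon=\pm1$, put

$$\Theta_\varepsilon=\varepsilon(f'+6df)+12d^2(a+8d^2). \tag{14}$$

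For the load in (3), the coefficients of $z^{\pm3}$ in $\Theta_\varepsilon$ are $\varepsilon g(6d\pm3i)/2$. They cannot both vanish, so $\Theta_\varepsilon\not\equiv0$.

Lemma 1 is the usual singularity test (compare [9]). Lemma 2 is a Puiseux computation of the type used in [10,12]. Both are proved here in the form we need.

**Lemma 1.** Let $k\supset\mathbb C$ be a field. Consider (3) in a variable $s$, with an arbitrary $f\in k[[s]]$. Every Puiseux series solution is either a power series or a Laurent series

$$y=\frac{\varepsilon}{s}-\varepsilon d+O(s),\qquad \varepsilon=\pm1. \tag{15}$$

In the second case, $\Theta_\varepsilon=0$ at $s=0$.

*Proof.* If the least exponent of $y$ is negative, then $y''$ must balance $2y^3$. This forces the leading term $\pm1/s$.

Suppose there is a least non-integer exponent $\nu$. In the equation, its coefficient appears at $s^{\nu-2}$ multiplied by $\nu(\nu-1)$ if there is no pole, and by $(\nu-3)(\nu+2)$ if there is one. Neither factor is zero, so all exponents are integers.

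The change $(y,f)\to(-y,-f)$ lets us take $y=s^{-1}+b_0+b_1s+b_2s^2+\dots$. The coefficients of $s^{-2},s^{-1},s^0,s^1$ give

$$b_0=-d,\qquad b_1=-\frac a6-d^2,\qquad 4b_2=-2ad-16d^3-f(0),\qquad 24db_2=f'(0).$$

Eliminating $b_2$ gives $\Theta_+=0$ at $s=0$. ∎

**Lemma 2.** Let $K_0\subset K\subset L$ be differential fields, with $L/K$ of transcendence degree at most one. Every solution $y\in L$ of (3) is algebraic over $K$.

*Proof.* Otherwise $p=y'$ is algebraic over $K(y)$ and can be expanded as a Puiseux series in $1/y$ over $\overline K$. Derivations extend uniquely to algebraic extensions. Hence

$$p\,p_y+\partial p+6dp=2y^3+ay+f,$$

where $\partial$ differentiates the coefficients of the series.

The highest terms give $p=\pm y^2+\dots$. After the change $(y,f)\to(-y,-f)$ if necessary, the sign is plus. A largest non-integer exponent $\nu$ would leave an uncancelled term $y^{\nu+1}$ with the factor $\nu+2$. Therefore

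$$p=y^2+\beta_1y+\beta_0+\beta_{-1}y^{-1}+\dots.$$

The coefficients of $y^2,y^1,y^0$ give

$$\beta_1=-2d,\qquad \beta_0=\frac a2+4d^2,\qquad \beta_{-1}=f-4d\beta_0 .$$

The series $p\,p_y=(p^2/2)_y$ has no $y^{-1}$ term. Consequently $\beta_{-1}'+6d\beta_{-1}=0$. This says that one of $\Theta_\pm$ vanishes identically, a contradiction. ∎

**(A.3) Proof of T.2**

Statement 3 implies statements 1 and 2, because the tabulated functions are rational in $z$. Steps 1 and 2 show that each of statements 1 and 2 makes $y$ algebraic over $K_0$. Steps 3–5 find all algebraic solutions.

*Step 1. A solution algebraic over $K_\ell$ is algebraic over $K_0$.*

Suppose $y$ is algebraic over $K_j$ with $j\ge1$. For a step of type (a), Lemma 2 shows that $y$ is algebraic over $K_{j-1}$.

A step of type (b) is a Picard–Vessiot extension with a linear algebraic group $G$. We use three standard facts [14]:

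- For a connected closed subgroup $H$, the fixed field $K_j^H$ is algebraically closed in $K_j$, and $K_j/K_j^H$ has transcendence degree $\dim H$.
- The fixed field of the identity component $G^0$ is algebraic over $K_{j-1}$.
- The group $G^0$ is generated by its connected one-dimensional closed subgroups.

For each such one-dimensional $H$, Lemma 2 makes $y$ algebraic over $K_j^H$. The coefficients of the minimal polynomial of $y$ over $K_j$ are then algebraic over $K_j^H$, so they are fixed by $H$. They are therefore fixed by $G^0$, and $y$ is algebraic over $K_{j-1}$. Descending along the chain completes the step.

*Step 2. A meromorphic solution is algebraic over $K_0$.*

We use the Nevanlinna functions $m$, $N$, $T$ and the lemma on the logarithmic derivative [13]. It states that $m(r,w^{(j)}/w)=O(\log T(r,w)+\log r)$ outside a set of finite measure. For $w$ of finite order, the bound is $O(\log r)$ with no exceptional set.

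By Lemma 1, the poles of $y$ are simple and lie among the zeros of $\Theta_+\Theta_-$. Hence $N(r,y)=O(r)$. Where $|y|\ge1$, Eq. (3) gives

$$2|y|^2\le|y''/y|+6|d|\,|y'/y|+|a|+|f|.$$

Since $m(r,f)=O(r)$, it follows that $T(r,y)=O(r)$.

Suppose there are four distinct meromorphic solutions $y_1,\dots,y_4$. For $i\neq j$, put $w=y_i-y_j$ and $Q_{ij}=y_i^2+y_iy_j+y_j^2$. Subtracting the equations gives

$$2Q_{ij}=\frac{w''}{w}+6d\frac{w'}{w}-a,$$

so $m(r,Q_{ij})=O(\log r)$.

The six quadratic forms $Q_{ij}$ have no common non-zero root in $\mathbb C^4$. Indeed, if $y_1\ne0$ at a common root, each of $y_2,y_3,y_4$ equals $e^{\pm2\pi i/3}y_1$. Two of them coincide, and their form equals $3y_j^2\neq0$.

Compactness of the unit sphere now gives $\max|y_i|^2\le\text{const}\cdot\max|Q_{ij}|$. Hence $m(r,y_1)=O(\log r)$. By (3), also $m(r,f)=O(\log r)$. This is false, because $m(r,f)$ grows linearly.

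So there are at most three meromorphic solutions. The shift $\varphi\to\varphi+2\pi/3$ permutes them, and its sixth power fixes each. Thus $y$ has period $4\pi$ and finitely many poles in a period strip.

Multiplying $y$ by a suitable non-zero polynomial in $e^{i\varphi/2}$ gives a $4\pi$-periodic entire function with characteristic $O(r)$. Such a function has exponential type, so it is a trigonometric polynomial. Therefore $y$ is rational in $z^{1/2}$.

*Step 3. An algebraic solution is rational in $z$.*

By Lemma 1, no branch of $y$ is ramified at any $z\ne0,\infty$.

At $z=\infty$, the operator $d/d\varphi=iz\,d/dz$ does not raise exponents. So $2y^3$ must balance $gz^3/2$, and $y=Az+\dots$ with $A^3=-g/4$.

The value of $A$ determines the whole series. If two series first differed at $z^\nu$ with $\nu<1$, the difference of their equations would contain an uncancelled term $z^{\nu+2}$ with the factor $6A^2$. In particular, the series equals all its Puiseux conjugates, so it is unramified.

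The sphere without $z=0$ is simply connected. Hence $y$ is rational in $z$.

*Step 4. The damping vanishes.*

Substitution in (3) gives

$$y=Az+\frac{-1-a+6id}{6A}\,z^{-1}+\dots\quad(z\to\infty),$$

$$y=\tilde Az^{-1}+\frac{-1-a-6id}{6\tilde A}\,z+\dots\quad(z\to0),$$

where $\tilde A^3=A^3$.

Consider the rational differential $y^2d\varphi=y^2dz/(iz)$. Its residues at $0$ and $\infty$ add up to

$$\frac{(-1-a-6id)-(-1-a+6id)}{3i}=-4d.$$

By (15), its residue at every other pole is $-2d$, for either sign $\varepsilon$. If there are $n\ge0$ such poles, the residue theorem gives

$$-2d\,(n+2)=0.$$

Hence $d=0$.

*Step 5. The solution has the form (11).*

A shift by $2\pi/3$ multiplies $A/\tilde A$ by a primitive cube root of unity. After at most two shifts, we have $A=\tilde A$.

Since $d=0$, the function $y(1/z)$ is also a solution, and it has the same leading coefficient at infinity. By Step 3 it equals $y(z)$. Thus $y$ is rational in $u$, and $y=2Au+O(1/u)$ at infinity.

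For $d=0$, Lemma 1 permits poles only where $\sin3\varphi=0$, that is, at $u=\pm1$ and $u=\pm1/2$. A pole at $u=\pm1$ would have even order in $\varphi$, whereas all poles are simple. The poles at $u=\pm1/2$ are simple in $u$.

So $y$ has the form (11), and (A.1) gives Table 1. The rows are mutually exclusive. The three shifts in each row are distinct, because their values of $A$ differ. ∎

**(A.4) Proof of T.3**

By (A.3), no $y_i$ is algebraic over $K_\ell$. By Lemma 2, each pair $(y_i,y_i')$ is then algebraically independent over $K_\ell$.

Suppose the theorem fails, and take a minimal dependent family, so that $n\ge2$. Let $K$ be the algebraic closure of $K_\ell(y_3,y_3',\dots,y_n,y_n')$. Put $y=y_1$ and $p=y_1'$.

By minimality, $R=K[y,p]$ is a polynomial ring and $y_2\notin K$. The ring $R$ is stable under the derivation, which we denote by $D$. By Lemma 2, $y_2$ is algebraic over $E=K(y,p)$. We first show that $y_2\in R$.

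Let $F\in R$ be irreducible. Then $F\nmid DF$. Otherwise the fraction field of $R/(F)$ would be a differential field of transcendence degree one over $K$, generated by a solution and its derivative. This contradicts Lemma 2.

Let $k$ be the algebraic closure of that fraction field. Define the Taylor homomorphism

$$\tau:R\to k[[s]],\qquad \tau(r)=\sum_{j\ge0}(D^jr\bmod F)\,\frac{s^j}{j!}.$$

It carries $D$ to $d/ds$. The order of $\tau(F)$ is one, and the order of $\tau(r)$ is zero when $F\nmid r$. Thus $\tau$ embeds $E$ in $k((s))$ and induces the $F$-adic valuation.

Each extension of this valuation to $E(y_2)$ arises from an embedding into the Puiseux field over $k$ that extends $\tau$. Such an embedding respects the derivations. The image of $y_2$ therefore solves (3) with the load $\tau(f)$.

For this load, the values of (14) at $s=0$ are the non-zero elements $\Theta_\pm\in K_0\subset k$. By Lemma 1, the image of $y_2$ is a power series. Hence $E(y_2)/E$ is unramified over $F=0$, and $y_2$ has no pole there.

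This holds for every $F$. By the Zariski–Nagata purity theorem, the normalisation of the affine plane in $E(y_2)$ is an unramified covering. The affine plane over an algebraically closed field of characteristic zero has no non-trivial connected finite unramified covering [15]. So $y_2\in E$. Having no poles, $y_2$ lies in $R$.

Give $y$ weight 1 and $p$ weight 2. Then $D$ raises weights by at most one. If $y_2$ had weight $m\ge2$, the term $2y_2^3$ would have weight $3m>m+2$ and could not cancel in (3). Hence $y_2=cy+b$ with $b,c\in K$ and $c\neq0$.

Substitute this in (3). The coefficient of $y^3$ gives $c^2=1$, and that of $y^2$ gives $b=0$. The free term gives $cf=f$. Thus $y_2=y_1$, a contradiction. ∎

**(A.5) Proof of T.4**

We use two elementary facts. First, a real solution can cease to exist only if $X$ is unbounded, because (2) is linear in $\dot X$. Second, suppose

$$\ddot w=c(t)w+r(t),\qquad c,r\ge0,\qquad w(0),\dot w(0)\ge0.$$

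Then iteration of the Volterra integral equation gives $w\ge w(0)$.

*(a)* The difference $w=X-X_*$ satisfies this equation with $r=0$ and $c=\kappa(X^2+XX_*+X_*^2)+\lambda\ge0$. Hence $w\ge w(0)>0$, and

$$\ddot w\ge3\kappa X_*^2\,w(0)\sim\frac{6w(0)}{(B-t)^2}.$$

If $X$ exists on $[0;B)$, two integrations give $w\to\infty$. Otherwise $X$ is unbounded earlier, while $X_*$ is still finite.

*(b)* Put $q=\dot X/X^2$. For $X\ge1$ and $q>0$, the perturbed equation gives

$$\dot q=X(\kappa_1-2q^2+\rho),\qquad |\rho|\le\text{const}\cdot\frac{1+q}{X}, \tag{16}$$

uniformly for nearby coefficients.

Let $C$ be the constant of $X_*$. At $q=1/(2C)$ we have $2q^2=\kappa/4$, so $\dot q>0$ there when $X$ is large. For a large fixed $M$, the region $X\ge M$, $q\ge1/(2C)$ is therefore forward invariant.

In this region, $d(1/X)/dt=-q\le-1/(2C)$. A solution lying in it at time $t_1$ thus tends to $+\infty$ at a time $B_1$ with

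$$t_1<B_1\le t_1+\frac{2C}{X(t_1)}.$$

The solution $X_*$ lies in the interior of the region for all $t_1$ close to $B$. Continuous dependence on $[0;t_1]$ gives the existence of $B_1$ for small perturbations. Since $t_1$ can be taken arbitrarily close to $B$, it also gives $B_1\to B$.

Finally, for any solution with $X\to+\infty$ and eventually $q>0$, Eq. (16) gives

$$\frac{d(q^2)}{d\ln X}=2\kappa_1-4q^2+2\rho .$$

Hence $q\to\sqrt{\kappa_1/2}$. Integrating $d(1/X)/dt=-q$ gives the stated asymptotic law.

*(c)* The difference $w=X-X_*$ satisfies $\ddot w=cw+r$ with zero initial data, where

$$c=\kappa_1(X^2+XX_*+X_*^2)+\lambda_1\ge0,$$

$$r=(\kappa_1-\kappa)X_*^3+(\lambda_1-\lambda)X_*+\mu_1-\mu .$$

Since $X_*\ge0$, we obtain $X\ge X_*$ in the first case and $X\le X_*$ in the second.

The same comparison with $\gamma(1-\cos\omega t)/\omega^2$, which is the solution for $\kappa=\lambda=\mu=0$, shows that $X\ge0$. Therefore $B_1\le B$ in the first case and $B_1\ge B$ in the second.

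Suppose $B_1=B$. Then $X$ is unbounded and $\ddot X\ge-\gamma$, so both $\dot X$ and $X$ tend to $+\infty$. By the last paragraph of (b), $X/X_*\to\sqrt{\kappa/\kappa_1}$. If $\kappa_1\ne\kappa$, this contradicts the ordering of $X$ and $X_*$ in either case. ∎
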